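# Maximum Node-Disjoint Paths: a single-exponential scheme for treedepth and a dichotomy for treewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

Lampis and Vasilakis gave a $(1-\varepsilon)$-approximation for Maximum Node-Disjoint Paths on graphs of treedepth $d$, running in time $2^{O(2^d/\varepsilon)}n^{O(1)}$. We reduce the time to $2^{O(d^2)}\varepsilon^{-O(d)}n^{O(1)}$, an exponential improvement in both $d$ and $1/\varepsilon$. Both exponents are nearly optimal under the weak Exponential Time Hypothesis.

We also settle their question about constant-factor approximation parameterized by treewidth. Under the Parameterized Inapproximability Hypothesis, no constant factor is achievable in FPT time, even for the parameter cutwidth. The hypothesis is necessary: if it fails, the optimum value has a parameterized approximation scheme for treewidth.

## 1. Introduction

An instance of **MaxNDP** is an undirected $n$-vertex graph $G$ with a set $\mathcal D$ of vertex pairs, called *demands*. Demands may share vertices. A *solution* is a family of vertex-disjoint paths, each joining the ends of a demand. The maximum size of a solution is OPT.

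We write td, tw, pw and cutw for treedepth, treewidth, pathwidth and cutwidth. Recall that $\mathrm{tw}\le\mathrm{pw}\le\mathrm{cutw}$. Throughout, $f$ denotes a computable function.

### Previous results

MaxNDP is W[1]-hard parameterized by treedepth [2], and also by treewidth plus the number $\ell$ of paths sought [3]. To our knowledge, the best results on the questions studied here are those of Lampis and Vasilakis [1]:

* For treedepth $d$, one can decide whether $\mathrm{OPT}\ge\ell$ in time $2^{O(2^d\ell)}n^{O(1)}$.
* For treedepth $d$, one can compute a $(1-\varepsilon)$-approximation in time $2^{O(2^d/\varepsilon)}n^{O(1)}$. This is their main theorem.
* Under the hypothesis PIH defined below, *some* ratio close to 1 cannot be achieved in time $f(\mathrm{pw})n^{O(1)}$.

They asked whether the double-exponential running times are optimal, whether a constant ratio is achievable in time $f(\mathrm{tw})n^{O(1)}$, and whether the problem is FPT parameterized by cutwidth.

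In related work, Włodarczyk [4] excluded every constant ratio on acyclic *digraphs*, with the number of demands as the parameter. Byun and Matsubayashi [5] gave a $2^{O((\mathrm{tw}+k)\log k)}n$ algorithm for routing *all* of $k$ given demands. Neither result answers these questions.

### New results

**Theorem 1.** On graphs of treedepth $d$, there are deterministic algorithms that

1. route $\min(\ell,\mathrm{OPT})$ demands in time $2^{O(d^2)}\ell^{O(d)}n^{O(1)}$;
2. route at least $(1-\varepsilon)\mathrm{OPT}$ demands in time $2^{O(d^2)}\varepsilon^{-O(d)}n^{O(1)}$.

Our lower bounds do not assume the Exponential Time Hypothesis (ETH); see [8] for its status. We use *weak ETH*, which states that there is no $\alpha<1$ for which 3-SAT formulas of size $s$ can be decided in time $2^{O(s^\alpha)}$.

**Theorem 2.** Under weak ETH, for every $\delta\in(0,1)$, MaxNDP has no approximation scheme with either of the running times
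$$2^{O(d^{2-\delta})}\,\varepsilon^{-O(d)}\,n^{O(1)}\qquad\text{or}\qquad 2^{d^{O(1)}}\,\varepsilon^{-O(d^{1-\delta})}\,n^{O(1)}.$$
Unconditionally, deciding whether $\mathrm{OPT}\ge \ell$ is W[1]-hard parameterized by $\mathrm{cutw}+\ell$.

A *2-CSP* consists of a simple graph on $k$ variables, an alphabet $\Sigma$, and a binary relation on each edge. Its *value* is the largest fraction of edges satisfied by an assignment. The *Parameterized Inapproximability Hypothesis* (PIH) [6], in the form used in [1, 7], states that for some $\gamma>0$, no $f(k)|\Sigma|^{O(1)}$-time algorithm distinguishes value $1$ from value less than $1-\gamma$.

A *$C$-estimate* is a number in $[\mathrm{OPT}/C,\mathrm{OPT}]$. Every $C$-approximation algorithm provides one.

**Theorem 3.** The following are equivalent.

* (a) PIH is false.
* (b) For every fixed $C>1$, a $C$-estimate can be computed in time $f(\mathrm{tw})n^{O(1)}$. Here $f$ and the exponent may depend on $C$.
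* (c) For some constant $C$, a $C$-estimate can be computed on graphs of maximum degree 4 in time $f(\mathrm{cutw}+\mathrm{OPT})n^{O(1)}$.

Thus the hypothesis used in [1] excludes *every* constant ratio, and it cannot be weakened.

## 2. The algorithm for treedepth

The main step is to discard all but $2^{O(d)}\mathrm{OPT}^2$ demands without changing the optimum. A solution path may have about $2^d$ vertices, which causes the double exponential in [1]. We show that the rest of the solution places only $O(d)$ obstacles in the way of moving the path's endpoints.

### 2.1 Setup

An *elimination forest* of $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. Roots have depth 1. An elimination forest of depth $d=\mathrm{td}(G)$ can be computed in time $2^{O(d^2)}n^{O(1)}$ [9].

Let $T_v$ and $A(v)$ be the sets of descendants and ancestors of $v$, both including $v$. We use three standard facts:

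* Every neighbor of $T_v$ outside $T_v$ is a proper ancestor of $v$.
* Every path in $G$ has fewer than $2^d$ vertices.
* We may assume that every $G[T_v]$ is connected. To arrange this, root each component at its topmost vertex, delete that vertex and recurse. The depth does not increase.

Discard demands whose ends lie in different components. We may assume that some demands remain, and we orient each arbitrarily. Let
$$X=\{v: T_v\text{ contains both ends of some demand}\}.$$
This set is closed under taking ancestors. An *$X$-leaf* is a vertex of $X$ with no child in $X$. Let $\lambda$ be the number of $X$-leaves. Their subtrees are disjoint and connected, and each contains a demand. So we can route $\lambda$ demands in polynomial time, and
$$\lambda\le \mathrm{OPT},\qquad |X|\le d\lambda. \tag{1}$$

We also use the following theorem.

**Representative families** [10]. Given a family $\mathcal S$ of $p$-element sets and an integer $q$, one can compute a subfamily $\mathcal S'$ of at most $\binom{p+q}{p}$ sets with the following property. If a set $B$ with $|B|\le q$ is disjoint from some member of $\mathcal S$, then it is disjoint from some member of $\mathcal S'$. The algorithm is deterministic and takes time $2^{O(p+q)}$ times a polynomial.

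### 2.2 Reducing the number of demands

**Lemma 4.** Given the forest, one can compute in time $2^{O(d)}n^{O(1)}$ a set $\mathcal D'\subseteq\mathcal D$ of at most $d^4 2^{8d}\lambda^2$ demands with $\mathrm{OPT}(G,\mathcal D')=\mathrm{OPT}(G,\mathcal D)$.

*Proof.* For $x\in X$, $i\in[d]$ and $R\subseteq[d]$, say that a vertex $s$ has *profile* $(x,i,R)$ if:

* $x$ is the deepest vertex of $A(s)\cap X$;
* $s$ has depth $i$;
* for every $a\in A(s)\setminus X$, the set $T_a$ is adjacent to a proper ancestor of $a$ whose depth is in $R$.

A vertex may have several profiles. By (1), there are at most $d^2 2^d\lambda$ profiles.

For each ordered pair of profiles, consider the demands $(s,t)$ in which $s$ has the first profile and $t$ has the second. Encode each such demand by the set
$$U(s,t)=(A(s)\times\{1\})\cup(A(t)\times\{2\}).$$
These sets have a common size $p\le2d$. Compute a representative family with $q=4d$, and put the corresponding demands, at most $2^{6d}$ of them, into $\mathcal D'$. The size and time bounds follow.

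Let $\mathcal P$ be a solution, and let $P\in\mathcal P$ route a demand $(s,t)\notin\mathcal D'$. We replace $P$ by a path routing a demand of $\mathcal D'$, leaving the other paths unchanged. Repeating this step proves the lemma.

*The obstacles.* Let $B(s)$ consist of the vertices $a\notin X\cup A(s)$ whose parent is in $A(s)$ and for which $T_a$ meets a path of $\mathcal P$. These sets $T_a$ are pairwise disjoint.

Since $a\notin X$, no path of $\mathcal P$ lies entirely in $T_a$. Hence $\mathcal P$ uses an edge between $T_a$ and $A(s)$. Each vertex of $A(s)$ is incident with at most two edges of $\mathcal P$, so
$$|B(s)|\le2d.$$
Define $B(t)$ in the same way.

*The profiles.* Let $x$ be the deepest vertex of $A(s)\cap X$. It exists because the root above $s$ is in $X$. Let $i$ be the depth of $s$, and let $R$ be the set of depths of the vertices in $V(P)\cap A(s)$.

For each $a\in A(s)\setminus X$, the path $P$ starts in $T_a$ and leaves it. Its first vertex outside $T_a$ is a proper ancestor of $a$ with depth in $R$. So $s$ has profile $(x,i,R)$. Define a profile for $t$ in the same way.

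*The exchange.* The set $U(s,t)$ avoids $(B(s)\times\{1\})\cup(B(t)\times\{2\})$, which has at most $4d$ elements. Hence some $(s',t')\in\mathcal D'$ has the same pair of profiles and satisfies
$$A(s')\cap B(s)=A(t')\cap B(t)=\varnothing.$$

Suppose that $s'\ne s$. The two vertices have equal depth, so $s'\notin A(s)$. Let $a$ be the topmost vertex of $A(s')\setminus A(s)$. Since $A(s')\cap X=A(x)\subseteq A(s)$, we have $a\notin X$, and $a$ has a parent in $A(s)$. As $a\notin B(s)$, the set $T_a$ avoids every path of $\mathcal P$.

By the profile of $s'$, the set $T_a$ is adjacent to a proper ancestor of $a$ with depth in $R$. This ancestor belongs to $A(s)$, so it lies on $P$. Since $G[T_a]$ is connected and contains $s'$, we can reach $P$ from $s'$ without meeting another path of $\mathcal P$.

This conclusion is trivial if $s'=s$, and it holds for $t'$ by symmetry. So there is an $s'$–$t'$ path disjoint from all paths of $\mathcal P\setminus\{P\}$. ∎

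**Lemma 5.** Given the forest, an optimal solution can be computed in time $(2^d\lambda)^{O(d)}n^{O(1)}$.

*Proof.* Compute $\mathcal D'$. Consider labelings in which each vertex is blank or has a label $(e,i)$, where $e=(s_e,t_e)\in\mathcal D'$ and $0\le i<2^d$. Call a labeling *valid* if:

* only $t_e$ may have label $(e,0)$;
* every vertex labeled $(e,i)$ with $i>0$ has a neighbor labeled $(e,i-1)$.

The *score* is the number of demands $e$ for which $s_e$ has a label $(e,\cdot)$.

A solution gives a valid labeling with score equal to its size, by numbering the vertices along each path. Conversely, following decreasing labels gives disjoint paths for all demands counted in the score. So the maximum score is OPT.

The sets $A(v)$, for the leaves $v$ in depth-first order, form a path decomposition with bags of size at most $d$. Run dynamic programming along it. A state stores the label of each bag vertex, and a bit saying whether its required neighbor has been seen. Introducing a vertex tries all labels and updates the bits. Forgetting a vertex checks its requirement and adds its contribution to the score.

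Each bag has at most $(2+2^{d+1}|\mathcal D'|)^d=(2^d\lambda)^{O(d)}$ states. ∎

### 2.3 Proof of Theorem 1

For part 1, if $\lambda\ge\ell$, route demands in the subtrees of $\ell$ of the $X$-leaves. Otherwise apply Lemma 5.

For part 2 we delete a few vertices and solve the rest exactly, as in [1]. Put $L=\lceil d/\varepsilon\rceil$. Let $Y$ consist of the vertices $v$ for which $T_v$ contains at least $L$ $X$-leaves. This set is closed under taking ancestors, and it has at most $\lambda/L$ lowest elements. Therefore
$$|Y|\le d\lambda/L\le\varepsilon\,\mathrm{OPT}.$$
Deleting a vertex destroys at most one path of a solution, so $G-Y$ has optimum at least $(1-\varepsilon)\mathrm{OPT}$.

Each component of $G-Y$ is some $G[T_v]$ containing fewer than $L$ $X$-leaves. For the instance induced on this component, the set corresponding to $X$ is $X\cap T_v$. Lemma 5 therefore solves it in time
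$$(2^dL)^{O(d)}n^{O(1)}=2^{O(d^2)}\varepsilon^{-O(d)}n^{O(1)}.$$
Return the union of these solutions. ∎

## 3. Ordered labelings and Theorem 2

Our hardness proofs use an intermediate problem related to Grid Tiling with inequalities [11]. An *ordered instance* consists of:

* a simple graph $H$;
* a linearly ordered alphabet $\Gamma$;
* a relation $R_e\subseteq\Gamma^2$ for each edge $e$, with a fixed orientation $e=uv$;
* a linear order $<_v$ on the edges at each vertex $v$.

A set $F\subseteq E(H)$ is *feasible* if each $e=uv\in F$ can be given labels $(a_{e,u},a_{e,v})\in R_e$ such that
$$e<_v e'\ \Longrightarrow\ a_{e,v}\le a_{e',v}\qquad(e,e'\in F).$$
Write $M=|E(H)|$, and let $\Phi$ be the maximum size of a feasible set.

The next lemma uses large girth to control unintended routes, an idea from Andrews and Zhang [12].

**Lemma 6.** Suppose that $H$ has maximum degree $\Delta$ and girth greater than $g$, where $g\ge2$. In polynomial time one can construct a MaxNDP instance on a graph $G$ of maximum degree at most 4 such that
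$$\Phi\le\mathrm{OPT}\le\Phi+\frac{M-\Phi}{g},$$
$$\mathrm{cutw}(G)\le2M+2,\qquad \mathrm{td}(G)\le\Delta\,\mathrm{td}(H)+O\big(\Delta\log(2\Delta|\Gamma|)\big).$$
In particular $\mathrm{OPT}\le M$, with equality exactly when $\Phi=M$.

*Proof.* Identify $\Gamma$ with $\{0,\dots,|\Gamma|-1\}$. For each non-isolated vertex $v$, with edges $e_1<_v\dots<_v e_D$, create a grid with rows $0,\dots,D$ and columns $0,\dots,D|\Gamma|$. In this grid:

* the *port* of $e_i$ is in row $i$ and column $0$;
* the *terminal* $t(v,e_i,a)$ is in row $0$ and column $aD+i$.

For each edge $e=uv$, join its two ports by a *connector* edge. For each $(a,b)\in R_e$, add the demand $\{t(u,e,a),t(v,e,b)\}$.

For $i<i'$, the terminal $t(v,e_i,a)$ is to the left of $t(v,e_{i'},a')$ exactly when $a\le a'$. In that case, go from each of the two ports along its row and then along the column of its terminal. These two L-shaped paths are disjoint. So every feasible set can be routed, and $\mathrm{OPT}\ge\Phi$.

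If instead $a>a'$, the two port–terminal pairs alternate on the outer cycle of the grid. By planarity, they cannot be joined by disjoint paths inside the grid.

Call a solution path for a demand of $e$ *direct* if its only connector is that of $e$. By the preceding paragraph, the edges with direct paths form a feasible set. So there are $c\le\Phi$ direct paths.

The connectors of any other path form a $u$–$v$ trail in $H$ different from the single edge $e=uv$. This trail together with $e$ contains a cycle, so the trail has at least $g$ edges. The solution therefore has at most $c+(M-c)/g\le\Phi+(M-\Phi)/g$ paths.

For cutwidth, list the grids consecutively, each column by column. A cut contains at most $M$ connectors and $\Delta+2$ grid edges.

For treedepth, replace each vertex in an elimination forest of $H$ by a chain of its ports. Below that chain, attach an elimination forest for the rest of its grid, obtained by recursively removing the middle column. ∎

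**Lemma 7.** Multicolored Clique with $k\ge2$ classes of size $q$ reduces in polynomial time to deciding whether $\mathrm{OPT}\ge\ell$, on instances with
$$\mathrm{OPT}\le\ell=O(k^2),\qquad \mathrm{cutw}=O(k^2),\qquad \mathrm{td}=O(k+\log q).$$

*Proof.* Form the usual 2-CSP on the $k\times k$ grid, with alphabet $[q]^2$. At a position $(i,i)$, the value $(a,b)$ is legal if $a=b$. At $(i,j)$ with $i\neq j$, it is legal if vertex $a$ of class $i$ is adjacent to vertex $b$ of class $j$.

Neighboring positions must have legal values. These must agree in the first coordinate within a row, and in the second coordinate within a column. The CSP is satisfiable exactly when the clique exists.

Order the alphabet arbitrarily. At each grid vertex $z$, attach a triangle with two new vertices and edges $e_1=zz'$, $e_2=z'z''$ and $e_3=z''z$. Give these edges the equality relation. At $z$, put $e_1$ first and $e_3$ last. Also set $e_3<_{z''}e_2$ and $e_2<_{z'}e_1$.

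If all edges are labeled feasibly, the triangle labels satisfy $a_1\le a_3\le a_2\le a_1$. All labels at $z$ are then equal. So $\Phi=M$ exactly when the CSP is satisfiable.

The graph $H$ has $O(k^2)$ edges and maximum degree at most 6. Recursively removing middle rows and columns shows that $\mathrm{td}(H)=O(k)$. Apply Lemma 6 with $g=2$, and set $\ell=M$. ∎

**Proof of Theorem 2.** The W[1]-hardness follows from Lemma 7.

A 3-SAT formula of size $s$ reduces to 3-Coloring on $N=O(s)$ vertices. Split these vertices into $k$ nearly equal groups. Take the proper colorings of each group as a class, and join compatible colorings. After padding with isolated vertices, this is an equivalent Multicolored Clique instance with $q=3^{\lceil N/k\rceil}$.

For the first running time, take $k=\lceil\sqrt N\rceil$ and apply Lemma 7. Then $d=O(\sqrt N)$, $\ell=O(N)$ and $n=2^{O(\sqrt N)}$. With $\varepsilon=1/(\ell+1)$ the scheme is exact. It takes time $2^{O(N^{1-\delta/2}+\sqrt N\log N)}$, contradicting weak ETH.

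For the second, suppose that the first factor is $2^{O(d^c)}$ with $c\ge1$. Take $k=\lceil N^{1/(2c)}\rceil$. Lampis and Vasilakis [1, Section 6] give a polynomial-time reduction from Multicolored Clique to MaxNDP with $d=O(k)$. Here it gives $n=2^{O(N/k)}$. With $\varepsilon=1/n$ the scheme is exact. It takes time $2^{O(\sqrt N+N/k^{\delta})}$, again contradicting weak ETH. ∎

## 4. PIH excludes every constant ratio

In Theorem 3, (b) implies (c) because $\mathrm{tw}\le\mathrm{cutw}$. This section proves that (c) implies (a).

**Lemma 8.** Given a 2-CSP $\Pi$ with $k$ variables and alphabet $\Sigma$, and an integer $m\ge2$, one can construct in time $f(k,m)|\Sigma|^{O(m)}$ an ordered instance of girth greater than $m$, with $1\le M\le f(k,m)$, such that:

* if $\Pi$ is satisfiable, then $\Phi=M$;
* if $\Pi$ has value at most $1/m$, then $\Phi\le32M/m$.

The labels will be words of length $m$, ordered lexicographically. An edge of type $j$ requires equality of the first $j-1$ letters and tests $\Pi$ on letter $j$. When $\Pi$ has small value, such edges can be used extensively only where the first $j-1$ letters are determined and the next letter is not. At any one place this happens for at most one $j$.

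### 4.1 A distribution on edges

Let the variables be $[k]$. Let $\rho$ be the uniform distribution on oriented constraints $(z,z')$, including both orientations of each. Write $R_{zz'}$ for the corresponding relation. The two marginals of $\rho$ are equal; call them $\pi$.

Order $\Sigma$ arbitrarily, and order $\Gamma=\Sigma^m$ lexicographically. For an integer $N$ to be chosen later, let $V=[k]^m\times[N]$. Thus a vertex consists of a *word* and a *copy index*. A *cell* is a pair $(v,p)\in V\times[m]$, and $p$ is its *slot*.

A random *test* $(j,c,c')$ is generated by the following independent choices, where $x$ and $y$ are the words of the cells $c$ and $c'$.

1. Choose $j\in[m]$ uniformly.
2. For $i<j$, choose $x_i=y_i$ from $\pi$.
3. Choose $(x_j,y_j)$ from $\rho$.
4. For $i>j$, choose $x_i$ and $y_i$ independently from $\pi$.
5. Choose both copy indices and both slots uniformly.

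Call this distribution $\mu$. Conditional on $j$, each of $c$ and $c'$ has the same distribution $\nu$, which does not depend on $j$.

A test defines an edge between the vertices of $c$ and $c'$. These vertices are distinct because $x_j\ne y_j$. The relation on this edge is
$$\{(a,b)\in\Gamma^2:\ a_i=b_i\text{ for }i<j,\quad (a_j,b_j)\in R_{x_jy_j}\}.$$
For any collection of tests, order the edges at each vertex by slot, breaking ties arbitrarily.

If $\sigma$ satisfies $\Pi$, use the label $(\sigma(x_1),\dots,\sigma(x_m))$ on all edges at each vertex with word $x$. This shows that every collection of tests is feasible.

### 4.2 Feasible sets are covered by few small sets

**Lemma 9.** One can compute a family $\mathcal F$ of sets of tests, from the constraint graph, $m$ and $N$ alone, such that:

1. $|\mathcal F|\le2^{O_{k,m}(N\log N)}$;
2. $\mu(S)\le8/m$ for every $S\in\mathcal F$;
3. if $\Pi$ has value at most $1/m$, every feasible collection of tests is contained in a member of $\mathcal F$.

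*Proof.* Suppose that $\Pi$ has value at most $1/m$, and fix a feasible collection with its labels.

For $v\in V$ and $0\le p\le m$, let $\theta_{v,p}$ be the largest label used at $v$ in a slot at most $p$. If there is none, let $\theta_{v,p}=\min\Gamma$. These *thresholds* are nondecreasing in $p$. By feasibility, every label in cell $(v,p)$ lies in $[\theta_{v,p-1},\theta_{v,p}]$.

For $0\le j\le m$, truncate both endpoints to their first $j$ letters to obtain an interval $I^j_{(v,p)}$ in $\Sigma^j$. Truncation preserves lexicographic order. Define:

* A cell $c$ is *$j$-fixed* if $I^j_c$ is a single point, called its *$j$-value*.
* A $j$-fixed cell is *$j$-heavy* if at least $N$ cells have its $j$-value.

All cells are $0$-heavy, and every $j$-heavy cell is $(j-1)$-heavy.

Let $S$ be the set of tests $(j,c,c')$ satisfying both of these conditions:

* The intervals $I^{j-1}_c$ and $I^{j-1}_{c'}$ intersect.
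* If both cells are $j$-heavy, then the last letters of their $j$-values satisfy $R_{x_jy_j}$.

The feasible collection is contained in $S$. We bound $\mu(S)$ by splitting $S$ into four cases.

*Case 1: at least one cell is not $(j-1)$-fixed.* Condition on $j$ and the two vertices. Each vertex has $m$ consecutive intervals, and a point belongs to at most two of these that are not singletons.

If two intervals intersect and are not both singletons, then one of them is a non-singleton containing the left endpoint of the other. Each of the $2m$ left endpoints accounts for at most two such pairs. So at most $4m$ of the $m^2$ slot pairs qualify. This case has measure at most $4/m$.

*Case 2: both cells are $(j-1)$-fixed, with a common value that is not heavy.* Condition on $j$, $c$ and the word of $c'$. Then $c'$ is uniform among $Nm$ cells, and fewer than $N$ of them have the required value. This case has measure at most $1/m$.

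*Case 3: both cells are $(j-1)$-heavy, and at least one is not $j$-heavy.* Let $h_j$ be the $\nu$-measure of the $j$-heavy cells. This case has measure at most
$$\frac1m\sum_{j=1}^m2(h_{j-1}-h_j)\le\frac2m.$$

*Case 4: both cells are $j$-heavy.* Condition on $j$ and the common prefix $x_1\dots x_{j-1}$. For each variable $z$, independently draw a cell $c_z$ whose word starts with $x_1\dots x_{j-1}z$. Draw its remaining letters from $\pi$, and its copy index and slot uniformly.

Assign to $z$ the last letter of the $j$-value of $c_z$, or an arbitrary letter if $c_z$ is not $j$-fixed. For an independent $(z,z')\sim\rho$, the pair $(c_z,c_{z'})$ has the conditional distribution of $(c,c')$. So the probability of this case is at most the expected fraction of constraints satisfied by our random assignment. This is at most $1/m$.

Altogether, $\mu(S)\le8/m$.

It remains to count the possible sets $S$ independently of $\Sigma$. The set $S$ is determined by the following *sketch*:

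* For each $j$, record the rank of every threshold after truncation to $j$ letters, giving equal words equal ranks. These ranks determine which intervals intersect and which cells are heavy.
* For each $j$, number the heavy $j$-values in increasing order. For each pair of these values and each oriented constraint, record whether their last letters satisfy the constraint.

There are $(m+1)k^mN$ thresholds, so the first part has $2^{O_{k,m}(N\log N)}$ possibilities. There are at most $mk^m$ heavy values for each $j$, so the second part has $O_{k,m}(1)$ bits.

Enumerate all rank arrays that are nondecreasing in $p$, and all such bit tables. Let $\mathcal F$ consist of the resulting sets that have measure at most $8/m$. ∎

### 4.3 Proof of Lemma 8

Fix the constraint graph and $m$, and let $N$ tend to infinity. Sample $M_0=N\lceil\log_2N\rceil^2$ independent tests from $\mu$.

By the Chernoff bound, a fixed $S\in\mathcal F$ contains more than $16M_0/m$ samples with probability at most $\exp(-8M_0/(3m))$. By Lemma 9 and a union bound, with probability $1-o(1)$ this happens for no $S\in\mathcal F$.

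Next count cycles of length $r$, treating parallel edges as cycles of length 2. There are at most $(2M_0)^r$ sequences of $r$ distinct oriented samples. Forming a cycle requires $r$ equalities between disjoint pairs of independent copy indices, which has probability $N^{-r}$. The expected number of cycles of length at most $m$ is therefore at most
$$\sum_{r=2}^m(2M_0/N)^r=o(M_0).$$

So for large $N$, some sample has at most $16M_0/m$ members in each $S\in\mathcal F$, and at most $M_0/2$ such short cycles. Both properties can be checked without knowing $\Sigma$ or the relations. Exhaustive search over $N$ and the samples therefore finds one deterministically in time $f(k,m)$.

Delete one edge from each short cycle. The resulting graph is simple, has girth greater than $m$, and has $M\ge M_0/2$ edges. If $\Pi$ is satisfiable, then $\Phi=M$ by Section 4.1. If its value is at most $1/m$, then Lemma 9 gives $\Phi\le16M_0/m\le32M/m$. ∎

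### 4.4 Proof that (c) implies (a)

Assume (c) with constant $C$. Fix any $\gamma>0$ and an integer $m>33C$. We distinguish 2-CSPs of value $1$ from those of value less than $1-\gamma$ in FPT time.

First form the constraint–variable game. It is a projection game, with value $1$ in the first case and at most $1-\gamma/2$ in the second. By Rao's theorem [13], the $t$-fold repetition of a projection game of value at most $1-\beta$ has value at most $\exp(-\Omega(\beta^2t))$, independently of the alphabet. So a constant number of repetitions gives a 2-CSP of value $1$ or at most $1/m$. Its number of variables and its alphabet size grow polynomially.

Apply Lemma 8, and then Lemma 6 with $g=m$. Since $m$ is constant, this takes FPT time. The resulting instance has $\mathrm{cutw}+\mathrm{OPT}\le3M+2$, which is bounded in terms of the original parameter. Its optimum is $M$ in the first case and at most $33M/m<M/C$ in the second. A $C$-estimate distinguishes the two cases. ∎

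## 5. If PIH fails, treewidth admits a scheme

We now prove that (a) implies (b). Let $w=\mathrm{tw}(G)$. A tree decomposition of width $w$ can be computed in FPT time [11].

We first reduce to instances with small optimum. We then express routability using an automaton on words of logarithmic length. Finally, we check a run of this automaton by a gap CSP.

**Lemma 10.** Put $L=\lceil(w+1)/\varepsilon\rceil$. Given the decomposition, one can find in polynomial time a set $Y$ with $|Y|\le\varepsilon\,\mathrm{OPT}$ such that every component of $G-Y$ has optimum at most $(w+1)L$.

*Proof.* Root the decomposition, and let $V_t$ be the union of the bags at or below $t$. Process the nodes bottom-up. If the undeleted part of $G[V_t]$ contains a path routing a demand, mark $t$, record the path, and delete $V_t$. The recorded paths are disjoint, so at most OPT nodes are marked.

We claim that every path $P$ routing a demand meets a marked bag. After the root is processed, no such path remains intact. So there is a first marked node $t$ for which $P$ meets $V_t$. If $P$ avoids the bag of $t$, then it lies in $V_{t'}$ for a child $t'$. But then $t'$ would have been marked earlier, a contradiction.

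Now repeatedly select a lowest node whose remaining subtree has at least $L$ marked nodes, and cut off that subtree. At most $\mathrm{OPT}/L$ nodes are selected. Let $Y$ be the union of their bags, so that $|Y|\le\varepsilon\,\mathrm{OPT}$.

The bags meeting a component of $G-Y$ form a connected subtree with no selected node. This subtree has fewer than $L$ marked nodes. By the claim, the component has optimum at most $(w+1)L$. ∎

The next lemma is a variant of the labeling schemes of Courcelle and Vanicat [15]. An automaton reads a tuple of equally long words in parallel, one position at a time.

**Lemma 11.** Given $G$ and $\ell$, in time $f(w,\ell)n^{O(1)}$ one can compute:

* a map $\mathrm{code}:\mathcal D\to\Lambda^h$, where $|\Lambda|\le f(w,\ell)$ and $h=O(\log n)$ with an absolute constant;
* for each $r\le\ell$, a nondeterministic finite automaton $\mathcal A_r$ of size at most $f(w,\ell)$.

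For demands $e_1,\dots,e_r$, the automaton $\mathcal A_r$ accepts $(\mathrm{code}(e_1),\dots,\mathrm{code}(e_r))$ exactly when they can be routed by $r$ disjoint paths.

*Proof.* It suffices to treat one $r$, since codes for different $r$ can be combined letter by letter. We encode vertices, and encode a demand by pairing the words of its ends.

By [14], we can compute a binary tree decomposition of width at most $3w+2$ and depth $O(\log n)$. By copying bags, we may assume that every vertex occurs in a leaf bag and that the tree is complete. The depth remains $O(\log n)$, so the size is polynomial. Choose a leaf for each vertex $v$ whose bag contains $v$.

The existence of disjoint paths between $r$ given pairs is expressible in monadic second-order logic, with $2r$ free vertex variables. The automaton form of Courcelle's theorem [15] therefore gives a labeling of the tree and a deterministic bottom-up tree automaton, with alphabet and size bounded in terms of $w$ and $r$, that decide this property. To specify the vertices $v_1,\dots,v_{2r}$, mark the leaf of each $v_i$ with $i$ and the position of $v_i$ in that bag.

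The word of $v$ has one letter for each node $t$ on the path from the root to its leaf. This letter records:

* the label of $t$, and whether $t$ is a left or right child;
* for an internal node, the states of its children in the run on the unmarked tree;
* for the leaf, the position of $v$ in the bag.

The automaton $\mathcal A_r$ reads the $2r$ words from the root downward. From the left/right bits, it keeps track of which paths still coincide. It guesses the state of the marked run at each of the at most $2r$ current nodes.

It checks that the root state is accepting, that each transition is correct, and that the leaf states are correct. A child on none of the paths has an unmarked subtree, so its state is available in the input. Thus $\mathcal A_r$ accepts exactly when the tree automaton does. ∎

The last step uses the long code [17], tested on all coordinates in parallel as in [7].

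**Lemma 12.** For every $\varepsilon\in(0,1)$ there is $\gamma>0$ with the following property. Given a MaxNDP instance and $\ell\ge1$, in time $f(w,\ell)n^{O(1)}$ one can construct a 2-CSP with at most $f(w,\ell)$ variables and alphabet size $n^{O(1)}$ such that:

* if $\mathrm{OPT}\ge\ell$, it is satisfiable;
* if $\mathrm{OPT}<(1-\varepsilon)\ell$, its value is less than $1-\gamma$.

*Proof.* We may assume $\mathcal D\ne\varnothing$. Form a product automaton $\mathcal A$ over $\Lambda^\ell$ that accepts $(u_1,\dots,u_\ell)$ exactly when $\mathcal A_{|I|}$ accepts $(u_i)_{i\in I}$ for *every* nonempty $I\subseteq[\ell]$. Since the input words are nonempty, we may assume that it has one initial state $q_0$ and one accepting state $q_1$.

Let $Q$ and $\mathcal T$ be its sets of states and transitions. A transition $\tau$ has a source $\mathrm{src}(\tau)$, a target $\mathrm{tgt}(\tau)$, and letters $\mathrm{let}_1(\tau),\dots,\mathrm{let}_\ell(\tau)$.

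Introduce variables
$$D_i\in\mathcal D\quad(i\in[\ell]),\qquad Z_\phi\in\mathbb F_2^h\quad(\phi:\mathcal T\to\mathbb F_2).$$
Write $\widetilde Z_\phi$ for $Z_{\phi+\xi}+Z_\xi$, where $\xi$ is a fresh uniformly random function. Consider a verifier that performs all four checks below, with uniform random choices.

1. Choose $\phi,\psi$, and check $Z_\phi+Z_\psi=Z_{\phi+\psi}$.
2. Check that $\widetilde Z_{\phi\psi}$ is the coordinatewise product of $Z_\phi$ and $Z_\psi$. Also check that $\widetilde Z_{\mathbf 1}$ is the all-ones vector.
3. Choose $g:Q\to\mathbb F_2$, and check the following equality of vectors of length $h+1$:
$$\big(g(q_0),\ \widetilde Z_{g\circ\mathrm{tgt}}\big)=\big(\widetilde Z_{g\circ\mathrm{src}},\ g(q_1)\big).$$
4. Choose $i\in[\ell]$ and $g':\Lambda\to\mathbb F_2$. Check that $\widetilde Z_{g'\circ\mathrm{let}_i}[j]=g'(\mathrm{code}(D_i)_j)$ for every $j\in[h]$.

The verifier reads at most 14 variables. Its number of random outcomes is bounded in terms of $w$ and $\ell$.

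*Completeness.* Suppose that $D_1,\dots,D_\ell$ can be routed. Then so can every subfamily, so their codes have an accepting run $\tau_1,\dots,\tau_h$. Setting $Z_\phi[j]=\phi(\tau_j)$ passes every check.

*Soundness.* Put $\eta=\min(\varepsilon/4,1/25)$. Suppose that some assignment is rejected with probability at most $\eta$.

The linearity-testing theorem [16] says that a Boolean function on an $\mathbb F_2$-vector space that fails the additivity test with probability at most $\eta$ differs from a linear function on at most an $\eta$ fraction of inputs. By check 1, each map $\phi\mapsto Z_\phi[j]$ is this close to a linear map $L_j$. Hence, for every fixed $\phi$ and $j$,
$$\Pr\big[\widetilde Z_\phi[j]\ne L_j(\phi)\big]\le2\eta. \tag{2}$$

By check 2, the bilinear form $L_j(\phi\psi)-L_j(\phi)L_j(\psi)$ is nonzero with probability at most $5\eta<1/4$. A nonzero bilinear form over $\mathbb F_2$ is nonzero with probability at least $1/4$. So $L_j$ is multiplicative. Check 2 and (2) also give $L_j(\mathbf 1)=1$.

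The values of $L_j$ on the indicator functions of single transitions therefore sum to 1 and have pairwise products 0. Exactly one of them is 1. Hence $L_j(\phi)=\phi(\tau_j)$ for some transition $\tau_j$.

Suppose that $\tau_1,\dots,\tau_h$ is not a run from $q_0$ to $q_1$. Then some coordinate of check 3 compares two different states. By (2), the rejection probability is at least $1/2-4\eta>\eta$, a contradiction. So this is an accepting run, on some words $u_1,\dots,u_\ell$.

Let $I=\{i:u_i=\mathrm{code}(D_i)\}$. Conditional on any $i\notin I$, check 4 rejects with probability at least $1/2-2\eta\ge1/4$. Thus
$$|I|\ge(1-4\eta)\ell\ge(1-\varepsilon)\ell.$$
By the definition of $\mathcal A$, the automaton $\mathcal A_{|I|}$ accepts the codes of $(D_i)_{i\in I}$. By Lemma 11, these demands can be routed. So $\mathrm{OPT}\ge(1-\varepsilon)\ell$.

*Reduction to arity two.* For each random outcome, add a variable whose value is a tuple of answers to the queries. Join it to each distinct queried variable. The constraint requires that the tuple be accepted and agree with that variable. Embed all domains in a common alphabet, with out-of-domain values satisfying no constraint.

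The alphabet has size at most $(2^h+n^2)^{14}=n^{O(1)}$. Each outcome has at most 14 constraints, and each rejected outcome violates at least one. So $\gamma=\eta/14$ suffices. ∎

**Proof that (a) implies (b).** Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^2\ge1/C$. If PIH is false, the gap problem in Lemma 12 has an FPT algorithm.

Apply Lemma 10. For each component $K$ of $G-Y$, run this algorithm for every $\ell\le(w+1)L$. Let $\ell_K$ be the largest accepted value, or $0$ if there is none. By Lemma 12,
$$(1-\varepsilon)\ell_K\le\mathrm{OPT}(K)\le\ell_K.$$
Hence $(1-\varepsilon)\sum_K\ell_K$ lies between $(1-\varepsilon)^2\mathrm{OPT}$ and $\mathrm{OPT}$. For fixed $C$, the running time is $f(w)n^{O(1)}$. This completes the proof of Theorem 3. ∎
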